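\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rk}[theorem]{Remark}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\gr}{gr}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}

\title{A Short Solution of the Isomorphism Problem for Noncommutative Type $D$ Kleinian Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, elementary proof of Levy's classification of the isomorphisms between noncommutative deformations of Kleinian singularities of type $D$, including type $D_4$.
By comparing the rates of growth of iterated commutators we show that every isomorphism preserves degrees.
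This step makes no use of generators and relations, and is valid in type $E$ as well.
The classification then follows by comparing coefficients.
\end{abstract}

\section{Introduction}

Let $\Gamma$ be a non-trivial finite subgroup of $\SL(2,\CC)$.
The Kleinian singularity $\CC^2/\Gamma$ is of type $A$ if $\Gamma$ is cyclic, of type $D$ if $\Gamma$ is binary dihedral, and of type $E$ otherwise (see \cite{slodowy}).
Its coordinate ring $\CC[x,y]^\Gamma$ is graded, and the Jacobian determinant gives it a Poisson bracket of degree $-2$.
Noncommutative deformations of this ring were constructed for all $\Gamma$ by Crawley-Boevey and Holland \cite{cbh}, following work in type $A$ by Hodges \cite{hodges} and Smith \cite{smith}, among others.
Bavula and Jordan \cite{bav-jord} classified the type $A$ algebras up to isomorphism.

In type $D_{n+1}$ the deformations form a family $D(Q,\gamma)$, indexed by a monic polynomial $Q$ of degree $n$ and a scalar $\gamma$.
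Levy \cite{levy} found all the isomorphisms between its members: there are two starting from each $D(Q,\gamma)$ if $n\geq 4$, and six if $n=3$.
Boddington had independently described the family and classified it up to \emph{filtered} isomorphism for $n\geq4$; see \cite{bodd}, where it is also identified with the family of \cite{cbh}.
More recently Castellan \cite{castellan} solved the corresponding problem for commutative deformations by geometric methods, and compared the answer with Levy's theorem.
We know of no proof of that theorem other than the original one.

The difficulty is that an isomorphism need not obviously respect the filtrations, and in type $A$ it often does not.
Following Dixmier \cite{dixmier} and Bavula--Jordan, Levy studies the powers of $\ad f$, where $f$ is the image of a generator, through the Poisson bracket on an associated graded algebra.
He uses a ``limit filtration'', whose graded algebra is $\CC[X,Y,Z]/(XY^2+Z^2)$.
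There the derivation $\{Y,.\}$ is locally nilpotent, and as a result six cases survive.
Their analysis takes up much of \cite{levy}.

We keep the idea of iterating $\ad f$, but use the ordinary filtration.
If $\Gamma$ is not cyclic and $f$ has degree $d>0$, then $\ad f$ raises degrees at a rate of exactly $d-2$ per step (Lemma \ref{growth}).
Suppose that an isomorphism multiplies degrees by at most $\lambda$, with equality at an element of degree $d$.
Comparing rates gives $\lambda d-2\leq\lambda(d-2)$, so that $\lambda\leq 1$.
Hence all isomorphisms preserve degrees (Thm.~\ref{filtered}).
This argument replaces both the limit filtration and the case analysis.
Behind Lemma \ref{growth} lies the known fact that a non-cyclic quotient singularity has no non-trivial action of the additive group (see Flenner and Zaidenberg \cite{fz}), but we prove what we need directly.

In Sect.~2 we recall the algebras and prove their basic properties, so that no result of \cite{levy} is assumed.
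The only external inputs are Bergman's diamond lemma and classical facts about the finite subgroups of $\SL(2,\CC)$ and their invariants.
Sect.~3 contains the argument just described and the classification for $n\geq4$ (Thm.~\ref{geq4}).
In Sect.~4 we treat $n=3$ (Thm.~\ref{main}), using a presentation in which the extra isomorphisms come from interchanging two generators.
In each case we also recover Levy's description of the moduli space and his classification of the algebras $H(P,\gamma)$ defined below.

\medskip
{\it Notation.}
Algebras and their homomorphisms are over $\CC$, and $i=\sqrt{-1}$.
We write $(\ad a)(b)=[a,b]=ab-ba$, and $J(F,G)=F_xG_y-F_yG_x$ for $F,G\in\CC[x,y]$.

\section{Generators and Relations}

By a {\it deformation} of $\CC^2/\Gamma$ we mean a filtered algebra $\cA=\bigcup_{j\geq0}\cA_j$ with $\gr\cA=\CC[x,y]^\Gamma$, such that $[\cA_j,\cA_k]\subseteq\cA_{j+k-2}$ and the induced bracket $\{.\,,.\}$ on $\gr\cA$ is a non-zero constant multiple of $J$.
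(The constant can be changed at will by rescaling $x$ and $y$.)
For $0\neq a\in\cA$ let $\deg a$ be the least $j$ with $a\in\cA_j$, and let $\gr a$ be the class of $a$ in $\cA_j/\cA_{j-1}$.
Thus
\begin{equation}\label{symbol}
\begin{gathered}
\deg[a,b]\leq\deg a+\deg b-2;\\
\text{if }\{\gr a,\gr b\}\neq0\text{, then equality holds and }\gr[a,b]=\{\gr a,\gr b\}.
\end{gathered}
\end{equation}

For the rest of this section let $n\geq3$, and let $\Gamma$ be the binary dihedral group generated by $(x,y)\mapsto(\zeta x,\zeta^{-1}y)$ and $(x,y)\mapsto(y,-x)$, where $\zeta=e^{\pi i/(n-1)}$.
The singularity is then of type $D_{n+1}$.
The invariants
$$X=x^2y^2,\qquad Y=\tfrac i2(x^{2n-2}+y^{2n-2}),\qquad Z=\tfrac12xy(x^{2n-2}-y^{2n-2})$$
have degrees $4$, $2n-2$, $2n$, and $\CC[x,y]^\Gamma=\CC[X,Y,Z]/(X^n+XY^2+Z^2)$.
For the bracket $\frac{i}{2n-2}J$ we have
\begin{equation}\label{bracket}
\{X,Y\}=2Z,\qquad\{X,Z\}=-2XY,\qquad\{Y,Z\}=Y^2+nX^{n-1}.
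\end{equation}

Put $l=-s(s-1)$ and $r=-s(s+1)$, and consider the following identity in $s$, for polynomials $Q,P\in\CC[t]$:
\begin{equation}\label{QP}
Q(l)-Q(r)=(s-1)P(l)+(s+1)P(r).
\end{equation}
Both sides are odd in $s$.
For $Q=t^k$ and $P=kt^{k-1}$, $k\geq1$, both have leading term $(-1)^{k-1}2ks^{2k-1}$.
Hence (\ref{QP}) defines a bijection between monic polynomials $Q$ of degree $n$, taken modulo constants, and polynomials $P$ with leading term $nt^{n-1}$.
The letters $Q,P$ will always denote such a pair, for some $n\geq 3$.

\begin{definition}[Levy]
For $\gamma\in\CC$, let $H(P,\gamma)$ be the algebra generated by $U,V,W$ subject to
$$[U,V]=2W,\qquad[U,W]=\gamma-UV-VU,\qquad[V,W]=V^2+P(U).$$
Put $\Omega=Q(U)+VUV+W^2-\gamma V$ and $D(Q,\gamma)=H(P,\gamma)/(\Omega)$.
The images $u,v,w$ of $U,V,W$ are the standard generators of $D(Q,\gamma)$.
\end{definition}

Substituting $VU=UV-2W$ gives the form of the relations used in \cite{levy}.
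We filter both algebras by giving the generators degrees $4$, $2n-2$, $2n$.

\begin{lemma}\label{pbw}
We have $\gr H(P,\gamma)=\CC[X,Y,Z]$, and $\Omega$ is central.
The algebra $D(Q,\gamma)$ is a deformation of $\CC^2/\Gamma$, and the monomials $u^jv^kw^\epsilon$, $\epsilon\in\{0,1\}$, of degree at most $d$ form a basis of $D(Q,\gamma)_d$.
\end{lemma}

\begin{proof}
Order words by degree and then lexicographically, with $U<V<W$.
The relations rewrite $VU$, $WU$ and $WV$ as combinations of smaller words.
By the diamond lemma \cite[Thm.~1.2]{bergman}, the words $U^jV^kW^m$ form a basis provided that the two ways of rewriting the one overlap $WVU$ lead to a common result.
Reversing the three letters in these two ways gives expressions whose difference is
$$[U,V^2+P(U)]-[V,\gamma-UV-VU]+[W,2W],$$
and this is zero in the free algebra.
Rewriting never raises degrees, so $\gr H(P,\gamma)=\CC[X,Y,Z]$.

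Next, the relations give
$$[U,\Omega]=2WUV+2VUW-(UV+VU)W-W(UV+VU)=[W,[U,V]]=0.$$
Since $V^2W-2VWV+WV^2=[V,[V,W]]=[V,P(U)]$, they also give
$$[V,\Omega]=P(U)W+WP(U)-[Q(U)+P(U),V].$$
Let $L,R$ be left and right multiplication by $U$.
As $(L-R)V=2W$, we can write $[V,\Omega]=G(L,R)W$, where $G$ is the polynomial
$$G(L,R)=P(L)+P(R)-2\,\frac{(Q+P)(L)-(Q+P)(R)}{L-R}.$$
Condition (\ref{QP}) says that $G(l,r)=0$.
The point $(l,r)$ traces out the parabola $(L-R)^2+2(L+R)=0$, so $G$ is divisible by $(L-R)^2+2(L+R)$.
This operator kills $W$, because $[U,[U,W]]=-2UW-2WU$.
Hence $\Omega$ commutes with $U$ and $V$, and is central.

Since $\gr H(P,\gamma)$ is a domain, the leading terms of the ideal $(\Omega)$ are multiples of $\gr\Omega=X^n+XY^2+Z^2$.
Thus $\gr D(Q,\gamma)=\CC[x,y]^\Gamma$, which gives the stated basis.
The relations show that commutators lower degree by $2$ and induce the bracket (\ref{bracket}).
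\end{proof}

The next lemma is needed only for the applications to moduli spaces and to $H(P,\gamma)$.
The normalization in its proof follows \cite{levy}.

\begin{lemma}\label{all}
(a) The centre of $H(P,\gamma)$ is $\CC[\Omega]$.

(b) Every deformation $\cA$ of $\CC^2/\Gamma$ is isomorphic to some $D(Q,\gamma)$ with $\deg Q=n$.
\end{lemma}

\begin{proof}
Let $\cA$ be any deformation, scaled so that (\ref{bracket}) holds, and let $u,v$ be lifts of $X,Y$.
Since $J(X,x^jy^k)=2(k-j)x^{j+1}y^{k+1}$, the kernel of $\{X,.\}$ on $\gr\cA$ is $\CC[xy]^\Gamma=\CC[X]$.
By (\ref{symbol}) and induction on degree, the centralizer of $u$ is $\CC[u]$.
As $\{X^k,Y\}\neq0$ for $k>0$, the centre of $\cA$ is $\CC$.

Taking $\cA=D(Q,\gamma)$, we see that a central element of the domain $H(P,\gamma)$ has the form $c+\Omega z$ with $c\in\CC$.
Here $z$ is again central, so (a) follows by induction on degree.

For (b), put $w=[u,v]/2$.
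Then $[u,w]+uv+vu$ has degree at most $2n$, so equals $\alpha w+cv+2uq(u)+\gamma$ for some scalars $\alpha,c,\gamma$ and a polynomial $q$.
Subtracting $c/2$ from $u$ we may assume that $c=0$, and then subtracting $q(u)$ from $v$ we may assume that $q=0$.
Let $z=[v,w]-v^2-nu^{n-1}\in\cA_{4n-6}$.
The Jacobi identity gives $[u,z]=\alpha[v,w]$.
The image of $\{X,.\}$ lies in the ideal $(X,Z)$ and $\{Y,Z\}$ does not, so $\alpha=0$.
Hence $z\in\CC[u]$, and $u,v,w$ satisfy the relations of some $H(P,\gamma)$.
The image of $\Omega$ in $\cA$ is central, so it vanishes for a suitable choice of the constant term of $Q$.
The resulting map $D(Q,\gamma)\to\cA$ is an isomorphism because its associated graded map is.
\end{proof}

\section{The Isomorphism Problem}

The first two results of this section apply in types $D$ and $E$ alike.

\begin{lemma}\label{growth}
Let $\cA$ be a deformation of $\CC^2/\Gamma$, where $\Gamma$ is not cyclic, and let $f\in\cA$ have degree $d>0$.
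Then there is a non-zero $g\in\cA$ such that
$$\deg\,(\ad f)^k(g)=\deg g+k(d-2)\qquad\text{for all }k\geq0.$$
\end{lemma}

\begin{proof}
The binary form $F=\gr f$ is a product of $d$ linear forms.
They are not all proportional, for otherwise $\Gamma$ would preserve a line and so be cyclic.
Hence one of them has multiplicity $m$ with $1\leq m\leq d/2$.
A linear change of coordinates only multiplies $J$ by a constant, so we may suppose that this factor is $y$.

Define the {\it initial monomial} of a non-zero form to be the monomial occurring in it with the least power of $y$.
That of $F$ is $x^{d-m}y^m$.
Choose a linear form which vanishes at no point of the orbit $\Gamma\cdot(1,0)$, and let $G$ be the product of its $\Gamma$-translates.
Then $G$ is an invariant of degree $e=|\Gamma|$ with initial monomial $x^e$.

Put $M_k=x^{e+k(d-m-1)}y^{k(m-1)}$.
The formula $J(x^ay^b,x^{a'}y^{b'})=(ab'-a'b)x^{a+a'-1}y^{b+b'-1}$ gives
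$$J(x^{d-m}y^m,M_k)=-\bigl(me+k(d-2m)\bigr)M_{k+1},$$
and the coefficient is non-zero because $2m\leq d$.
It follows by induction that $\{F,.\}^k(G)$ is non-zero with initial monomial $M_k$, since at each step all other pairs of monomials contribute higher powers of $y$.
By (\ref{symbol}), any $g$ with $\gr g=G$ has the required property.
\end{proof}

\begin{theorem}\label{filtered}
Let $\cA$ and $\cA'$ be deformations of $\CC^2/\Gamma$ and $\CC^2/\Gamma'$, where neither group is cyclic.
Then every algebra isomorphism $\phi:\cA\to\cA'$ preserves degrees.
\end{theorem}

\begin{proof}
Choose non-scalar elements $a_1,\ldots,a_p\in\cA$ such that the $\gr a_j$ generate $\gr\cA$.
Let $\lambda$ be the largest of the ratios $\deg\phi(a_j)/\deg a_j$.
Any $b\in\cA$ is a linear combination of monomials in the $a_j$ whose factors have total degree at most $\deg b$.
Hence
\begin{equation}\label{stretch}
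\deg\phi(b)\leq\lambda\deg b\qquad\text{for all non-zero }b\in\cA.
\end{equation}
Let $a$ be one of the $a_j$ at which the maximum is attained, and let $d=\deg a$.
Then $\phi(a)$ is not a scalar and has degree $\lambda d$.
Apply Lemma \ref{growth} to $f=\phi(a)$, and write the resulting element $g$ as $\phi(b)$.
By (\ref{stretch}) and (\ref{symbol}),
$$\deg g+k(\lambda d-2)=\deg\phi\bigl((\ad a)^k(b)\bigr)\leq\lambda\bigl(\deg b+k(d-2)\bigr)$$
for all $k$.
Thus $2k(\lambda-1)$ is bounded above, and so $\lambda\leq1$.
Therefore $\phi$ does not raise degrees, and by symmetry neither does $\phi^{-1}$.
\end{proof}

\begin{rk}
We used only (\ref{symbol}) and the fact that $\phi$ preserves products and commutators.
The same proof therefore applies to Poisson isomorphisms between filtered Poisson deformations, with the Poisson bracket in place of the commutator.
In type $D$ that statement is due to Castellan \cite{castellan}.
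\end{rk}

We return to type $D$, where one isomorphism is visible from the relations.

\begin{definition}
Let $\Theta:D(Q,\gamma)\to D(Q,-\gamma)$ be the isomorphism $(u,v,w)\mapsto(u',-v',-w')$.
Here and below, primes refer to the target algebra.
\end{definition}

What remains is a comparison of coefficients, of the kind found in \cite{levy} and \cite[Prop.~5.3]{bodd}.

\begin{lemma}\label{linear}
Let $\phi:D(\tilde Q,\tilde\gamma)\to D(Q,\gamma)$ be an isomorphism, which sends the standard generators to $f,g,h$.

(a) The polynomials $Q$ and $\tilde Q$ have the same degree.

(b) If $f\in\CC u+\CC$, then $\tilde Q=Q$, and either $\tilde\gamma=\gamma$ and $\phi=\Id$, or $\tilde\gamma=-\gamma$ and $\phi=\Theta$.
\end{lemma}

\begin{proof}
Let $\cA=D(Q,\gamma)$ and $n=\deg Q$.
For $j<2n-2$ we have $\cA_j\subset\CC[u]$, so $2n-2$ is the least $j$ for which $\cA_j$ contains two non-commuting elements.
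Thus (a) follows from Thm.~\ref{filtered}, which also shows that $g\in\cA_{2n-2}\subset\CC v+\CC[u]$.

For (b), write $f=au+b$ and $g=cv+q(u)$ with $a,b,c\in\CC$.
Then $h=[f,g]/2=acw$, so $ac\neq0$, and
$$\tilde\gamma=[f,h]+fg+gf=a^2c\gamma+2ac(1-a)(uv-w)+2bcv+2(au+b)q(u).$$
The coefficients of $uv$ and $v$ give $a=1$ and $b=0$.
Now $uq(u)$ is a scalar, so $q=0$ and $\tilde\gamma=c\gamma$.
Hence $(f,g,h)=(u,cv,cw)$, and
$$\tilde Q(u)=-(gfg+h^2-\tilde\gamma g)=-c^2(vuv+w^2-\gamma v)=c^2Q(u).$$
Both polynomials are monic, so $c=\pm1$.
\end{proof}

\begin{theorem}[Levy]\label{geq4}
Let $Q,\tilde Q$ be monic, with $\deg Q\geq4$ and $\deg\tilde Q\geq3$, and let $\gamma,\tilde\gamma\in\CC$.

(a) $D(Q,\gamma)\cong D(\tilde Q,\tilde\gamma)$ precisely when $(\tilde Q,\tilde\gamma)=(Q,\pm\gamma)$.

(b) $\Aut D(Q,0)=\{\Id,\Theta\}$ has order $2$, and $\Aut D(Q,\gamma)=\{\Id\}$ for $\gamma\neq0$.
\end{theorem}

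\begin{proof}
Here $\deg v>4$, so $D(Q,\gamma)_4=\CC u+\CC$.
By Thm.~\ref{filtered}, Lemma \ref{linear}(b) applies to every isomorphism $D(\tilde Q,\tilde\gamma)\to D(Q,\gamma)$.
\end{proof}

Together with Lemma \ref{all}(b), this gives the moduli space.

\begin{corollary}
For $n\geq4$, the map $D(Q,\gamma)\mapsto(Q-t^n,\gamma^2)$ identifies the set of isomorphism classes of deformations in type $D_{n+1}$ with $\CC^{n+1}$.
\end{corollary}

\begin{corollary}\label{Hn}
Let $P,\tilde P$ have leading terms $nt^{n-1}$, $Nt^{N-1}$, with $n\geq4$ and $N\geq3$.
Then $H(P,\gamma)\cong H(\tilde P,\tilde\gamma)$ precisely when $(\tilde P,\tilde\gamma)=(P,\pm\gamma)$.
\end{corollary}

\begin{proof}
By Lemma \ref{all}(a), an isomorphism sends $\Omega$ to $a(\tilde\Omega+c)$ for some scalars $a\neq0$ and $c$.
It therefore induces $D(Q,\gamma)\cong D(\tilde Q+c,\tilde\gamma)$, and Thm.~\ref{geq4} applies.
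For the converse, change the signs of $V$ and $W$.
\end{proof}

\section{Isomorphisms in type $D_4$}

Now let $Q=t^3+At^2+Bt+C$, and put
$$\kappa=2+A/2,\qquad\beta=B-4(A^2/16-1)=B+4\kappa-\kappa^2.$$
Solving (\ref{QP}) gives
$$P=3t^2+(2A+8)t+2A+B+8=(3t+\kappa)(t+\kappa)+\beta.$$
The extra isomorphisms will permute the three elements
$$e_1=u,\qquad e_2=(iv-u-\kappa)/2,\qquad e_3=(-iv-u-\kappa)/2,$$
whose sum is $-\kappa$.
To construct them we take $e_1,e_2$ as generators.
The resulting relations are a form of those of the Racah algebra and its Casimir element, whose symmetry is well known \cite{gvz,bch}.

\begin{lemma}\label{racah}
Put $\mu=i\gamma$, $\nu=(\beta+i\gamma)/2$, $\rho=C+iA\gamma/2$ and
$$E(a,b)=[a,[a,b]]+2a^2+2(ab+ba)+2\kappa a.$$
Then $D(Q,\gamma)$ has a presentation with generators $a=e_1$, $b=e_2$ and relations
\begin{gather*}
E(a,b)=\mu,\qquad E(b,a)=\nu,\\
[a,b]^2+4(aba+bab)+A(ab+ba)=2\nu a+2\mu b+\rho.
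\end{gather*}
The first two relations alone present $H(P,\gamma)$.
\end{lemma}

\begin{proof}
Eliminate $w$ by means of $[u,v]=2w$.
In the free algebra on $u,v$, which is also free on $a,b$, we then have $u=a$, $iv=a+\kappa+2b$ and $iw=[a,b]$.
Hence
\begin{align*}
[v,w]&=-[a,[a,b]]+2[b,[b,a]],\\
v^2&=-(a+\kappa)^2-2(ab+ba)-4\kappa b-4b^2,\\
vuv&=-a(a+\kappa)^2-2(a^2b+ba^2)-2\kappa(ab+ba)-4bab.
\end{align*}
Using $Q(a)=a(a+\kappa)^2-4a^2+(\beta-4\kappa)a+C$, we obtain
\begin{align*}
i([u,w]+uv+vu)&=E(a,b),\\
v^2+P(u)-[v,w]&=E(a,b)-2E(b,a)+\beta,\\
Q(u)+vuv&=-2E(a,b)-4(aba+bab)-A(ab+ba)+\beta a+C.
\end{align*}
By the first two lines, the remaining commutator relations are equivalent to $E(a,b)=\mu$ and $E(b,a)=\nu$.
Add $w^2-\gamma v=-[a,b]^2+\mu(a+\kappa+2b)$ to the third line and substitute $E(a,b)=\mu$.
This turns $\Omega=0$ into the last stated relation.
\end{proof}

The numbers $(A,\mu,\nu,\rho)$ are coordinates on the space of pairs $(Q,\gamma)$, and the presentation is unchanged if we interchange $a$ with $b$ and $\mu$ with $\nu$.

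\begin{definition}
Let $\Sigma$ be the isomorphism $(e_1,e_2,e_3)\mapsto(e_2',e_1',e_3')$ from the algebra with coordinates $(A,\mu,\nu,\rho)$ to the algebra with coordinates $(A,\nu,\mu,\rho)$.
Let $\Psi=\Theta\circ\Sigma$.
\end{definition}

Note that $\Theta$ sends $(e_1,e_2,e_3)$ to $(e_1',e_3',e_2')$.
To follow the effect of both maps on the parameters, put
\begin{gather*}
(t_1,t_2,t_3)=\Bigl(\beta,\ \frac{3i\gamma-\beta}2,\ \frac{-3i\gamma-\beta}2\Bigr)=(2\nu-\mu,\ 2\mu-\nu,\ -\mu-\nu),\\
\delta=6C-A\beta=6\rho-2A(\mu+\nu).
\end{gather*}
Pairs $(Q,\gamma)$ correspond bijectively to tuples $(A,\delta,t_1,t_2,t_3)$ with $t_1+t_2+t_3=0$.
The expressions in $\beta,\gamma$ show that $\Theta$ interchanges $t_2$ and $t_3$, and those in $\mu,\nu$ show that $\Sigma$ interchanges $t_1$ and $t_2$.
Each fixes the other three entries.
By composing these maps we obtain, for every $\pi\in S_3$, an isomorphism
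$$\Phi_\pi:D(Q,\gamma)\to D(Q',\gamma'),\qquad e_j\mapsto e'_{\pi(j)},$$
whose target is given by $A'=A$, $\delta'=\delta$ and $t'_{\pi(j)}=t_j$.
The $e_j$ are distinct and generate the algebra, so the six maps $\Phi_\pi$ are distinct and $\Phi_\sigma\circ\Phi_\pi=\Phi_{\sigma\pi}$.
For example, $\Psi=\Phi_{(132)}$ is the map
$$u\mapsto-(u'+iv'+\kappa)/2,\qquad v\mapsto-(v'+3iu'+i\kappa)/2,\qquad w\mapsto w',$$
and its target has $A'=A$ and
$$B'=B-\tfrac32(\beta-i\gamma),\qquad C'=C-\tfrac A4(\beta-i\gamma),\qquad\gamma'=\tfrac12(i\beta-\gamma).$$

\begin{theorem}[Levy]\label{main}
Let $Q=t^3+At^2+Bt+C$, let $\gamma\in\CC$ and let $\beta=B-4(A^2/16-1)$.

(a) The isomorphisms from $D(Q,\gamma)$ to algebras $D(Q',\gamma')$, with $Q'$ monic of degree at least $3$, are precisely the six maps $\Phi_\pi$, that is,
$$\Id,\quad\Psi,\quad\Psi^{-1},\quad\Theta,\quad\Theta\circ\Psi,\quad\Theta\circ\Psi^{-1}.$$

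(b) If $\beta=\gamma=0$, then $\Aut D(Q,\gamma)=\langle\Theta,\Psi\rangle\cong S_3$.

(c) If exactly one of $\gamma$, $\beta-i\gamma$, $\beta+i\gamma$ vanishes, then $\Aut D(Q,\gamma)$ has order $2$, with generator $\Theta$, $\Theta\circ\Psi$, $\Theta\circ\Psi^{-1}$ respectively.

(d) If none of these three numbers vanishes, then $\Aut D(Q,\gamma)=\{\Id\}$.
\end{theorem}

\begin{proof}
Let $\phi:D(Q,\gamma)\to D(Q',\gamma')$ be an isomorphism, sending $u,v,w$ to $f,g,h$.
By Lemma \ref{linear}(a) the polynomial $Q'$ is cubic, and by Thm.~\ref{filtered} the elements $f,g,h$ have degrees $4,4,6$.
Thus $F=\gr f$ and $G=\gr g$ are linear forms in $X,Y$, and $\gr h=cZ$ with $c\neq0$.
The part of degree $12$ of the relation $Q(f)+gfg+h^2-\gamma g=0$ is
$$F(F^2+G^2)=-c^2Z^2=c^2X(X-iY)(X+iY).$$
By unique factorization in the polynomial ring $\CC[X,Y]$, the form $F$ is proportional to one of the three factors on the right.
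These are proportional to $\gr e_1',\gr e_2',\gr e_3'$, and the only elements of degree less than $4$ are scalars.
Hence $f\in\CC e_j'+\CC$ for some $j$.
Choose $\pi$ with $\pi(j)=1$.
By Lemma \ref{linear}(b), $\Phi_\pi\circ\phi$ is $\Id$ or $\Theta=\Phi_{(23)}$.
This proves (a).

It follows that $\Aut D(Q,\gamma)$ is the stabilizer of $(t_1,t_2,t_3)$ in $S_3$.
The differences $t_2-t_3$, $t_1-t_2$, $t_1-t_3$ are non-zero multiples of $\gamma$, $\beta-i\gamma$, $\beta+i\gamma$.
The corresponding transpositions give $\Theta$, $\Sigma=\Theta\circ\Psi$ and $\Theta\circ\Sigma\circ\Theta=\Theta\circ\Psi^{-1}$.
This proves (b), (c) and (d).
\end{proof}

\begin{corollary}
The map $D(Q,\gamma)\mapsto(A,\ \delta,\ t_1t_2+t_2t_3+t_3t_1,\ t_1t_2t_3)$ identifies the set of isomorphism classes of deformations in type $D_4$ with $\CC^4$.
\end{corollary}

\begin{proof}
By Lemma \ref{all}(b) and Thm.~\ref{main}(a), an isomorphism class amounts to a choice of $A$, of $\delta$, and of an unordered triple with sum zero.
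\end{proof}

\begin{corollary}\label{H4}
Let $P=3t^2+p_1t+p_0$, so that $\beta=p_0-p_1^2/16$, and similarly for $P'$.
Then $H(P,\gamma)\cong H(P',\gamma')$ precisely when $p_1'=p_1$ and $(t_1',t_2',t_3')$ is a permutation of $(t_1,t_2,t_3)$.
\end{corollary}

\begin{proof}
As in Cor.~\ref{Hn}, an isomorphism induces $D(Q,\gamma)\cong D(Q'+c,\gamma')$ for some $c$, so the condition is necessary by Thm.~\ref{main}.
It is sufficient because $\Theta$ and, by Lemma \ref{racah}, $\Sigma$ are already defined on the algebras $H(P,\gamma)$.
\end{proof}

\begin{rk}
As Levy observed, these isomorphisms reflect the action of $N_{\SL(2)}(\Gamma)/\Gamma$ on $\CC^2/\Gamma$.
For every $n$, the map $\gr\Theta$ is induced by $(x,y)\mapsto(\zeta^{1/2}x,\zeta^{-1/2}y)$.
For $n=3$, the forms $\gr e_j$ are $x^2y^2$, $-(x^2+y^2)^2/4$ and $(x^2-y^2)^2/4$.
The normalizer is then the binary octahedral group, which permutes these forms through its quotient $S_3$.
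\end{rk}

\begin{rk}
Two of our formulas differ from those in the October 2006 preprint of \cite{levy}.
Our $\Psi$ has the target given there, but the action on generators printed there is that of $\Psi^{-1}$.
Also, in the formulas there which correspond to Cor.~\ref{H4}, the terms linear in $p_1$ (denoted $X$) should be omitted.
\end{rk}

\begin{thebibliography}{99}

\bibitem{bav-jord} V.~V.~Bavula and D.~A.~Jordan, Isomorphism problems and groups of automorphisms for generalized Weyl algebras, {\it Trans. Amer. Math. Soc.} {\bf 353} (2001), 769--794.

\bibitem{bergman} G.~M.~Bergman, The diamond lemma for ring theory, {\it Adv. Math.} {\bf 29} (1978), 178--218.

\bibitem{bch} S.~Bockting-Conrad and H.-W.~Huang, The Casimir elements of the Racah algebra, arXiv:1711.09574.

\bibitem{bodd} P.~Boddington, Deformations of type $D$ Kleinian singularities, arXiv:math/0612853.

\bibitem{castellan} S.~Castellan, Automorphism groups of deformations and quantizations of Kleinian singularities, arXiv:2309.17350.

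\bibitem{cbh} W.~Crawley-Boevey and M.~P.~Holland, Noncommutative deformations of Kleinian singularities, {\it Duke Math. J.} {\bf 92} (1998), 605--635.

\bibitem{dixmier} J.~Dixmier, Sur les alg\`ebres de Weyl, {\it Bull. Soc. Math. France} {\bf 96} (1968), 209--242.

\bibitem{fz} H.~Flenner and M.~Zaidenberg, Rational curves and rational singularities, arXiv:math/0109221.

\bibitem{gvz} V.~X.~Genest, L.~Vinet and A.~Zhedanov, The equitable Racah algebra from three $\mathfrak{su}(1,1)$ algebras, arXiv:1309.3540.

\bibitem{hodges} T.~J.~Hodges, Noncommutative deformations of type-$A$ Kleinian singularities, {\it J. Algebra} {\bf 161} (1993), 271--290.

\bibitem{levy} P.~Levy, Isomorphism problems of noncommutative deformations of type $D$ Kleinian singularities, {\it Trans. Amer. Math. Soc.} {\bf 361} (2009), 2351--2375; arXiv:math/0610490.

\bibitem{slodowy} P.~Slodowy, {\it Simple singularities and simple algebraic groups}, Lecture Notes in Math. 815, Springer, 1980.

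\bibitem{smith} S.~P.~Smith, A class of algebras similar to the enveloping algebra of $\mathfrak{sl}(2)$, {\it Trans. Amer. Math. Soc.} {\bf 322} (1990), 285--314.

\end{thebibliography}

\end{document}
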